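\documentclass{amsart}

\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\cat}{\mathrm{cat}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\uf}{\underline{f}}
\newcommand{\hf}{\underline{\hat{f}}}
\newcommand{\ux}{(\underline{X},\underline{\ast})}
\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Loop spaces of polyhedral coproducts]{A short proof of the loop space
decomposition of polyhedral coproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Amelotte, Hornslien and Stanton decomposed the loop space of a polyhedral
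coproduct by combining Porter's theorem on wedges with the Hilton--Milnor
theorem. We give a short proof of their decomposition, in full generality,
which uses neither result. We apply Ganea's formula for a wedge of two spaces
repeatedly, and observe that each application preserves a formal power series
which determines the final list of factors. The decompositions for trivial
codomains and for contractible domains then follow in a few lines each.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A polyhedral product is a space glued together from cartesian products
according to the faces of a simplicial complex. Moment-angle complexes,
Davis--Januszkiewicz spaces and the classifying spaces of right-angled Artin
groups all arise in this way. A basic tool for studying them is the theorem of
Bahri, Bendersky, Cohen and Gitler~\cite{BBCG} that a polyhedral product splits
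as a wedge once it is suspended. Amelotte, Hornslien and Stanton~\cite{AHS}
introduced the Eckmann--Hilton dual construction and showed that it splits as a
product once it is looped. Our aim is to give a simpler proof of their theorem.
We start by recalling the spaces involved.

Throughout, $K$ is a simplicial complex with vertex set $[m]=\{1,\ldots,m\}$,
so that each $\{i\}$ is a face. We write $\cat(K)$ for its poset of faces,
including the empty face, and $K_I=\{\sigma\in K\mid\sigma\subseteq I\}$ for
the full subcomplex on $I\subseteq[m]$.

\begin{definition}[{\cite[Definition 1.1]{AHS}}]\label{def:main}
Given pointed maps $f_i\colon X_i\to A_i$ for $i\in[m]$, let
$Y_i\colon\cat(K)\op\to\mathbf{Top}_*$ be the diagram with
\[
Y_i(\sigma)=\begin{cases}X_i&\text{if }i\in\sigma,\\
A_i&\text{if }i\notin\sigma,\end{cases}
\]
whose maps are $f_i$ and identities. The \emph{polyhedral coproduct} is
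\[
\uf^K_{\co}=\holim_{\cat(K)\op}\,(Y_1\vee\cdots\vee Y_m).
\]
When every $A_i$ is a point, it is denoted by $\ux^K_{\co}$.
\end{definition}

The general decomposition is the following, which is \cite[Theorem 4.2]{AHS}.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intromain}
If all $X_i$ and $A_i$ are pointed, simply connected CW-complexes, then there
is a homotopy equivalence
\[
\Omega\uf^K_{\co}\simeq\prod_{i=1}^m\Omega X_i\times
\prod_{b\in B}\Omega\hf^{K_{I_b}}_{L_b,\co}.
\]
\end{theorem}

\noindent
Here $B$ is a Hall basis of a free Lie algebra depending only on $m$. Each
bracket $b$ has a multidegree $L_b\in\mathbb{N}^m$ with support $I_b$, and
$\hf^{K_{I_b}}_{L_b,\co}$ is the homotopy limit over $K_{I_b}$ of the
suspension of $(\Omega Y)^{\wedge L_b}$, the smash product of the $\Omega Y_i$
with exponents $L_b$. Full definitions are in Section~\ref{sec:coproducts}. In
two cases these homotopy limits can be evaluated, giving
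\cite[Theorems 4.3 and 4.5]{AHS}.

\begin{theorem}[Theorems~\ref{thm:points} and~\ref{thm:contractible}]
Under the same hypotheses,
\[
\Omega\ux^K_{\co}\simeq\prod_{i=1}^m\Omega X_i\times
\prod_{b\in B,\ I_b\in K}\Omega\Sigma(\Omega X)^{\wedge L_b},
\]
and if every $X_i$ is contractible, then
\[
\Omega\uf^K_{\co}\simeq\prod_{b\in B,\ I_b\notin K}
\Omega\Map_*\big(\Sigma|K_{I_b}|,\Sigma(\Omega A)^{\wedge L_b}\big).
\]
\end{theorem}

The proof of Theorem~\ref{thm:intromain} in~\cite{AHS} splits
$\Omega(\bigvee Y_i)$ in two stages before passing to the homotopy limit.
Porter's theorem~\cite{P} identifies the homotopy fibre of
$\bigvee Y_i\to\prod Y_i$ as a wedge of suspensions, and the Hilton--Milnor
theorem~\cite{Hi,Mi} decomposes the loop space of that fibre. Most of the work
lies in those two theorems. Moreover, each is needed as an equivalence of
diagrams, because a homotopy limit is to be taken. For the Hilton--Milnor
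theorem, such a form has been proved by Lavenir~\cite{L} using the
combinatorics of Hall words.

We use neither theorem. Our only means of splitting a loop space is Ganea's
formula~\cite{Ga}
\[
\Omega(Z\vee Z')\simeq\Omega Z\times\Omega Z'\times
\Omega\Sigma(\Omega Z\wedge\Omega Z'),
\]
which is easily seen to hold for diagrams. We apply it to detach one wedge
summand at a time, expanding the last factor by the suspension splittings of a
product and of $\Omega\Sigma U$. There is no need to keep track of the
resulting tree of factors: every step preserves one formal power series, and
that series determines which factors appear in the end and how often. No
Whitehead products are formed, and the Hall basis serves only to count.
Accordingly, we do not describe the inclusions of the factors as iterated
brackets, which is not part of the statements above.

Several ideas here come from earlier work. The plan of splitting the diagram
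and taking homotopy limits factor by factor is that of~\cite{AHS}. Removing a
lowest summand and letting the connectivity of the remainder grow is the method
of Milnor~\cite{Mi} and Gray~\cite{Gr}. The splittings in
Lemma~\ref{lem:splittings} are classical, and Devalapurkar and
Haine~\cite{DH} treat them in a generality that includes diagrams. Iterating
such splittings within a fixed class of wedges and products is a familiar
technique for polyhedral products; see Stanton~\cite{S}. Reading off
multiplicities from an infinite product goes back to Witt's formula for free
Lie algebras, and Vylegzhanin~\cite[Theorem 1.2]{V} uses it to count the
factors in loop spaces of moment-angle complexes. Our contribution is the
argument of Section~\ref{sec:wedges}, which uses this count to replace the
theorems of Porter and Hilton--Milnor together.

\section{Preliminary results}

\subsection{Preliminary splittings of diagrams}

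Fix a small category $P$. A \emph{diagram} is a functor from $P$ to pointed,
compactly generated spaces. Operations on diagrams, and adjectives such as
``connected'', are meant objectwise. Let $\Ho$ be the category obtained by
inverting the natural transformations that are objectwise weak equivalences.
Between diagrams, $\simeq$ will always mean isomorphism in $\Ho$.

The category $\Ho$ is the homotopy category of the projective model
structure~\cite[Theorem 11.6.1]{Hir}, in which all diagrams are fibrant. Hence
products in $\Ho$ are formed objectwise, and a morphism of $\Ho$ is invertible
exactly when it is a weak equivalence at each object of $P$. We apply $\vee$,
$\wedge$ and $\Sigma$ only to well-pointed spaces, where they preserve weak
equivalences. They therefore descend to $\Ho$, and wedges are coproducts there.
Well-pointed spaces are closed under these operations, finite products and
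loops.

We need three classical splittings. The proofs are included to show that they
hold in $\Ho$.

\begin{lemma}\label{lem:splittings}
Let $U,V$ be connected, and $Z,Z'$ simply connected, diagrams of well-pointed
spaces. Then
\begin{enumerate}
\item[(a)] $\Sigma(U\times V)\simeq\Sigma U\vee\Sigma V\vee\Sigma(U\wedge V)$;
\item[(b)] \textup{(James~\cite{J})}
$\Sigma\Omega\Sigma U\simeq\bigvee_{k\geq1}\Sigma U^{\wedge k}$;
\item[(c)] \textup{(Ganea~\cite{Ga})}
$\Omega(Z\vee Z')\simeq\Omega Z\times\Omega Z'\times
\Omega\Sigma(\Omega Z\wedge\Omega Z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b) both sides are simply connected, so it is enough to give a
morphism inducing isomorphisms on homology with coefficients in every field.

(a) Pinch the suspension coordinate into three, and apply the two projections
and the quotient map. This is natural, and is a homology isomorphism by the
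K\"unneth theorem.

(b) By (a) and induction, the suspended quotient map
$\Sigma U^k\to\Sigma U^{\wedge k}$ has a section in $\Ho$. Follow it with the
suspension of the natural map $U^k\to\Omega\Sigma U$ that multiplies $k$ loops.
Together these give a morphism
$\bigvee_k\Sigma U^{\wedge k}\to\Sigma\Omega\Sigma U$. By the Bott--Samelson
theorem~\cite{BS}, over a field the algebra $H_*(\Omega\Sigma U)$ is the tensor
algebra on $\widetilde H_*(U)$. The section sends
$x_1\otimes\cdots\otimes x_k$ to $x_1\times\cdots\times x_k$ plus cross
products in which some entry is $1$. So our morphism sends it to the word
$x_1\cdots x_k$ plus shorter words, and is a homology isomorphism.

(c) The homotopy fibre of $Z\vee Z'\to Z\times Z'$ is
$\Phi=(PZ\times\Omega Z')\cup(\Omega Z\times PZ')$, where $PZ$ is the path
space. The two pieces meet in $\Omega Z\times\Omega Z'$, which includes into
each by a cofibration. Let $C$ be the reduced double mapping cylinder of these
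inclusions. There are natural weak equivalences
\[
\Phi\longleftarrow C\longrightarrow\Omega Z\star\Omega Z'
\longrightarrow\Sigma(\Omega Z\wedge\Omega Z'),
\]
where the map to the reduced join projects away the contractible path spaces.
Multiplying loops gives a natural map
$\Omega Z\times\Omega Z'\times\Omega\Phi\to\Omega(Z\vee Z')$. It is a weak
equivalence, because the inclusions of $Z$ and $Z'$ split the long exact
homotopy sequence of the fibration.
\end{proof}

\subsection{Homotopy limits over the face poset}

We use the homotopy limit of Bousfield and Kan~\cite[Chapter XI]{BK}. It
commutes with products and loops, and takes isomorphisms in $\Ho$ to weak
equivalences. Their cofinality theorem~\cite[XI.9.2]{BK} says that if
$\rho\colon P\to Q$ is a functor and all comma categories $\rho/q$ are
contractible, then $\holim_Q E\simeq\holim_P(E\circ\rho)$ for every diagram $E$
on $Q$. In particular, the homotopy limit over a category with an initial
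object is the value at that object.

The next two statements correspond to \cite[Lemmas 3.8 and 3.7]{AHS}, the
second being dual to the wedge lemma of~\cite{WZZ}. We give direct proofs.

\begin{lemma}\label{lem:holim}
Let $E$ be a diagram on $\cat(K)\op$.
\begin{enumerate}
\item[(a)] If $E$ factors through the functor
$\rho\colon\cat(K)\op\to\cat(K_I)\op$ given by $\sigma\mapsto\sigma\cap I$,
then $\holim_{\cat(K)\op}E\simeq\holim_{\cat(K_I)\op}E$.
\item[(b)] If $E(\sigma)$ is weakly contractible for all
$\sigma\neq\varnothing$, then
$\holim_{\cat(K)\op}E\simeq\Map_*(\Sigma|K|,E(\varnothing))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The comma category $\rho/\tau$ is the poset of faces of $K$ containing
$\tau$. It is contractible, since $\tau$ is one of them.

(b) Replacing $E(\sigma)$ by its basepoint for each $\sigma\neq\varnothing$
gives an equivalent subdiagram, so assume these values are points. By
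definition, a point of $\holim E$ is a compatible family of maps
$N_\sigma\to E(\sigma)$, where $N_\sigma$ is the realisation of the poset of
faces containing $\sigma$. Now $N_\varnothing$ is the cone on $|K|$, and its
base is the union of the other $N_\sigma$. Such a family is therefore a map
from the cone to $E(\varnothing)$ sending the base to the basepoint.
\end{proof}

\section{Loop spaces of wedges}\label{sec:wedges}

In this section $Y_1,\ldots,Y_m$ are arbitrary diagrams of well-pointed, simply
connected spaces. For non-zero $\alpha\in\mathbb{N}^m$, put
\[
(\Omega Y)^{\wedge\alpha}=(\Omega Y_1)^{\wedge\alpha_1}\wedge\cdots\wedge
(\Omega Y_m)^{\wedge\alpha_m},
\]
omitting the terms with exponent zero. In $\mathbb{Z}[[t_1,\ldots,t_m]]$, write
$t^\alpha=\prod t_i^{\alpha_i}$, and $t^J=\prod_{i\in J}t_i$ for
$J\subseteq[m]$. The series that controls the decomposition is
\[
\Delta=1-\sum_{J\subseteq[m],\ |J|\geq2}(|J|-1)\,t^J.
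\]

\begin{proposition}\label{prop:wedge}
There are integers $e_\alpha\geq0$ such that
\[
\Omega\Big(\bigvee_{i=1}^mY_i\Big)\simeq\prod_{i=1}^m\Omega Y_i\times
\prod_{\alpha\neq0}\big(\Omega\Sigma(\Omega Y)^{\wedge\alpha}\big)^{e_\alpha}
\qquad\text{and}\qquad
\Delta=\prod_{\alpha\neq0}(1-t^\alpha)^{e_\alpha}.
\]
\end{proposition}

To prove this, we translate Lemma~\ref{lem:splittings} into power series. Call
a series $p$ \emph{positive} if it has non-negative integer coefficients and no
constant term; we allow $p=0$. For such a series, let $W(p)$ be the wedge with
one copy of $(\Omega Y)^{\wedge\alpha}$ for each occurrence of $t^\alpha$ in
$p$, and set
\[
F(p)=\Omega\Sigma W(p).
\]
Then $W(p+q)\cong W(p)\vee W(q)$ and $W(pq)\cong W(p)\wedge W(q)$. Since each
$\Omega Y_i$ is connected, $F(p)$ is $k$-connected whenever $p$ has no terms of
degree at most~$k$. We say that a connected diagram $H$ \emph{has series} $h$
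if $h-1$ is positive and $\Sigma H\simeq\Sigma W(h-1)$. For example,
$\Omega Y_i$ has series $1+t_i$.

\begin{lemma}\label{lem:series}\
\begin{enumerate}
\item[(a)] If $H$ and $H'$ have series $h$ and $h'$, then $H\times H'$ has
series $hh'$.
\item[(b)] The diagram $F(p)$ has series $(1-p)^{-1}$.
\item[(c)] If $Z,Z'$ are simply connected and $\Omega Z,\Omega Z'$ have series
$h,h'$, then
\[
\Omega(Z\vee Z')\simeq\Omega Z\times\Omega Z'\times F\big((h-1)(h'-1)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $H$ and $H'$ have series $h$ and $h'$, then moving the suspension coordinate
from one smash factor to the other gives
$\Sigma(H\wedge H')\simeq\Sigma W((h-1)(h'-1))$. Each part is now the
corresponding part of Lemma~\ref{lem:splittings}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wedge}]
\emph{Step 1: detach the $Y_i$.} Put $h_1=1+t_1$, and for $2\leq k\leq m$ put
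\[
p_k=(h_{k-1}-1)t_k,\qquad h_k=\frac{h_{k-1}(1+t_k)}{1-p_k}.
\]
By Lemma~\ref{lem:series} and induction on $k$,
\[
\Omega(Y_1\vee\cdots\vee Y_k)\simeq
\Omega(Y_1\vee\cdots\vee Y_{k-1})\times\Omega Y_k\times F(p_k),
\]
and this diagram has series $h_k$. Hence
\begin{equation}\label{eq:start}
\Omega\Big(\bigvee_iY_i\Big)\simeq\prod_i\Omega Y_i\times\prod_{k=2}^mF(p_k).
\end{equation}
The recursion can be rewritten as $1/h_k=1/h_{k-1}-t_k/(1+t_k)$, so
\begin{equation}\label{eq:startseries}
\prod_{k=2}^m(1-p_k)=\frac{1}{h_m}\prod_i(1+t_i)
=\Big(1-\sum_i\frac{t_i}{1+t_i}\Big)\prod_i(1+t_i)=\Delta.
\end{equation}

\emph{Step 2: detach monomials.} Suppose $p=t^\alpha+q$ with $\alpha\neq0$ and
$q$ positive. Applying Lemma~\ref{lem:series}(b) and (c) to
$\Sigma W(p)\cong\Sigma W(t^\alpha)\vee\Sigma W(q)$ gives
\[
F(p)\simeq F(t^\alpha)\times F(q)\times F(r),\qquad
r=\frac{t^\alpha}{1-t^\alpha}\cdot\frac{q}{1-q},
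\]
and multiplying out gives the matching identity
\[
1-p=(1-t^\alpha)(1-q)(1-r).
\]
Begin with the list $R_0=(p_2,\ldots,p_m)$. Given $R_{n-1}$, choose a monomial
$t^{\alpha(n)}$ of least degree among all those occurring in its members, and a
member $p=t^{\alpha(n)}+q$ in which it occurs. Form $R_n$ by replacing $p$ with
$q$ and $r$. From \eqref{eq:start} and~\eqref{eq:startseries} we obtain, for
every $n$,
\begin{align}
\Omega\Big(\bigvee_iY_i\Big)&\simeq\prod_i\Omega Y_i\times
\prod_{j\leq n}F(t^{\alpha(j)})\times\prod_{p\in R_n}F(p),\label{eq:stage}\\
\Delta&=\prod_{j\leq n}(1-t^{\alpha(j)})\prod_{p\in R_n}(1-p).
\label{eq:stageseries}
\end{align}
Let $e_\alpha$ be the number of $j$ with $\alpha(j)=\alpha$. If at some stage
all members of $R_n$ are zero, the process stops and we are done.

\emph{Step 3: pass to the limit.} Otherwise, let $s_n$ be the sum of the finite
list $R_n$. Passing from $s_{n-1}$ to $s_n$ removes one monomial of least
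degree $d$ and adds only terms of degree at least $2d$. There are finitely many
monomials of degree $d$ in $s_{n-1}$, counted with multiplicity, so the least
degree in $s_n$ tends to infinity. Thus each $e_\alpha$ is finite, and
\eqref{eq:stageseries} converges to the required formula for $\Delta$.

The components of \eqref{eq:stage} in $\Omega Y_i$ and $F(t^{\alpha(j)})$ are
unchanged by later steps, so they define a morphism
\[
\theta\colon\Omega\Big(\bigvee_iY_i\Big)\longrightarrow
\prod_i\Omega Y_i\times\prod_{j\geq1}F(t^{\alpha(j)})
\]
in $\Ho$. Given $k$, choose $n$ so that $s_n$ has no terms of degree at most
$k$. Then $F(p)$ for $p\in R_n$, and $F(t^{\alpha(j)})$ for $j>n$, are all
$k$-connected. By \eqref{eq:stage}, $\theta$ induces an isomorphism on $\pi_k$
at every object of $P$. As all the spaces are connected, $\theta$ is invertible
in $\Ho$.
\end{proof}

\begin{example}
For $m=3$, we have $\Delta=1-t_1t_2-t_1t_3-t_2t_3-2t_1t_2t_3$. Up to degree
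four, this agrees with
\[
(1-t_1t_2)(1-t_1t_3)(1-t_2t_3)(1-t_1t_2t_3)^2\prod_{i=1}^3(1-t_1t_2t_3t_i).
\]
These are the first eight factors detached in Step~2, whatever choices are
made.
\end{example}

\section{Loop spaces of polyhedral coproducts}\label{sec:coproducts}

\subsection{The general decomposition}

The wedge summands of a suspended polyhedral product are suspensions of
polyhedral smash products over full subcomplexes~\cite[Theorem 2.10]{BBCG}.
Their duals are defined as follows. From now on, $Y_i$ is the diagram of
Definition~\ref{def:main}.

\begin{definition}[{\cite[Definition 4.1]{AHS}}]
For non-zero $\alpha\in\mathbb{N}^m$ with support $I$, the \emph{weighted
polyhedral smash coproduct} over $K_I$ is
\[
\hf^{K_I}_{\alpha,\co}=\holim_{\cat(K_I)\op}\Sigma(\Omega Y)^{\wedge\alpha}.
\]
\end{definition}

Let $B$ be a Hall basis of the free ungraded Lie algebra over $\mathbb{Z}$ on
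the set
\[
S=\{a_{J,k}\mid J\subseteq[m],\ |J|\geq2,\ 1\leq k\leq|J|-1\};
\]
this basis is called $B_{[m]}$ in~\cite{AHS}. For $b\in B$, let $b(J)$ be the
number of letters of the form $a_{J,k}$ in $b$, and put
\[
l_i(b)=\sum_{J\ni i}b(J),\qquad L_b=(l_1(b),\ldots,l_m(b)),\qquad
I_b=\{i\mid l_i(b)\neq0\}.
\]
As is customary for decompositions of this kind, infinite products in the
theorems below are weak products, that is, homotopy colimits of the finite
subproducts. The proof also gives a weak equivalence with the cartesian
product.

\begin{theorem}\label{thm:main}
Let $f_i\colon X_i\to A_i$, for $i\in[m]$, be maps of pointed, simply connected
CW-complexes. Then there is a homotopy equivalence
\[
\Omega\uf^K_{\co}\simeq\prod_{i=1}^m\Omega X_i\times
\prod_{b\in B}\Omega\hf^{K_{I_b}}_{L_b,\co}.
\]
\end{theorem}

\begin{proof}
Give $a_{J,k}$ the weight $t^J$, so that $b$ has weight $t^{L_b}$. By the
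Poincar\'e--Birkhoff--Witt theorem (see~\cite[Chapter 0]{R}), the ordered
monomials in $B$ are a basis of the tensor algebra on $S$, whose Hilbert series
is $1/\Delta$. Hence $\Delta=\prod_{b\in B}(1-t^{L_b})$. The exponents in a
product $\prod_\alpha(1-t^\alpha)^{e_\alpha}$ are unique: cancel the factors of
degree lower than that of $t^\alpha$, and the coefficient of $t^\alpha$ in what
remains is $-e_\alpha$. So Proposition~\ref{prop:wedge}, with $P=\cat(K)\op$,
says that
\[
\Omega\Big(\bigvee_iY_i\Big)\simeq\prod_i\Omega Y_i\times
\prod_{b\in B}\Omega\Sigma(\Omega Y)^{\wedge L_b}.
\]
Take homotopy limits. The diagram $Y_i$ factors through
$\sigma\mapsto\sigma\cap\{i\}$, so by Lemma~\ref{lem:holim}(a) its homotopy
limit is that of $X_i\to A_i$, namely $X_i$. The diagram
$\Sigma(\Omega Y)^{\wedge L_b}$ factors through $\sigma\mapsto\sigma\cap I_b$,
so its homotopy limit is $\hf^{K_{I_b}}_{L_b,\co}$. This gives a weak
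equivalence between $\Omega\uf^K_{\co}$ and the cartesian product of the stated
factors.

The nerve of $\cat(K)$ has dimension at most $m$, so these homotopy limits
lower connectivity by at most $m$. For each $k$, all but finitely many factors
are therefore $k$-connected, and the weak product is weakly equivalent to the
cartesian product. Finally, $\Omega\uf^K_{\co}$ and the weak product have the
homotopy type of CW-complexes, as this property is preserved by loops and
finite homotopy limits~\cite{MiCW}. They are thus homotopy equivalent.
\end{proof}

\subsection{Decompositions when the codomains are points}

The suspension of the polyhedral product $\ux^K$ has one summand for each
non-empty face of $K$~\cite[Theorem 2.15]{BBCG}. The dual statement has a
separate proof in~\cite{AHS}, but it can be read off from
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:points}
For pointed, simply connected CW-complexes $X_1,\ldots,X_m$, there is a
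homotopy equivalence
\[
\Omega\ux^K_{\co}\simeq\prod_{i=1}^m\Omega X_i\times
\prod_{b\in B,\ I_b\in K}\Omega\Sigma(\Omega X)^{\wedge L_b}.
\]
\end{theorem}

\begin{proof}
At a face $\sigma\subsetneq I_b$, one of the smash factors of
$\Sigma(\Omega Y)^{\wedge L_b}$ is a point. So if $I_b\notin K$, this diagram
is trivial on $K_{I_b}$. If $I_b\in K$, then $I_b$ is initial in
$\cat(K_{I_b})\op$, and the homotopy limit is $\Sigma(\Omega X)^{\wedge L_b}$.
\end{proof}

To recover the notation of \cite[Theorem 4.3]{AHS}, let $B_\sigma\subseteq B$
consist of the brackets in the letters $a_{J,k}$ with $J\subseteq\sigma$. This
is a Hall basis on those letters, and $b\in B_\sigma$ exactly when
$I_b\subseteq\sigma$. The product above is therefore indexed by the union of
the $B_\sigma$ over the maximal faces $\sigma$. For such $b$, regrouping
factors writes $(\Omega X)^{\wedge L_b}$ as the smash product of the
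$(\bigwedge_{i\in\tau}\Omega X_i)^{\wedge b(\tau)}$ over the faces $\tau$ with
at least two vertices.

\subsection{Decompositions when the domains are contractible}

For a polyhedral product of cones on their bases, the summands are indexed by
the non-faces of $K$~\cite[Theorem 2.21]{BBCG}. Non-faces play the same role on
the dual side.

\begin{theorem}\label{thm:contractible}
In Theorem~\ref{thm:main}, suppose that every $X_i$ is contractible. Then there
is a homotopy equivalence
\[
\Omega\uf^K_{\co}\simeq\prod_{b\in B,\ I_b\notin K}
\Omega\Map_*\big(\Sigma|K_{I_b}|,\Sigma(\Omega A)^{\wedge L_b}\big).
\]
\end{theorem}

\begin{proof}
At a non-empty face of $K_{I_b}$, one of the smash factors of
$\Sigma(\Omega Y)^{\wedge L_b}$ is a contractible space $\Omega X_i$.
Lemma~\ref{lem:holim}(b) then gives
\[
\hf^{K_{I_b}}_{L_b,\co}\simeq
\Map_*\big(\Sigma|K_{I_b}|,\Sigma(\Omega A)^{\wedge L_b}\big).
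\]
This is contractible when $I_b\in K$, because $K_{I_b}$ is then a simplex. The
factors $\Omega X_i$ in Theorem~\ref{thm:main} are contractible as well, and
the remaining factors are those listed.
\end{proof}

\end{document}
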